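\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\title{Finite Time Stabilization of Coupled Nonautonomous\\ Hyperbolic Systems with Analytic Coefficients}
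\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study linear first-order one-dimensional hyperbolic systems whose interior coupling and reflection coefficients are arbitrary real analytic functions of space and time. When the speeds do not depend on time, we prove that all $L^2$-solutions vanish in a finite time if and only if they become $C^\infty$ in a finite time, and if and only if an explicit series of reflected waves terminates. The solutions then vanish no later than the sum of the travel times. For time-dependent speeds we obtain an exact formula and a sharp inequality for the optimal stabilization time. For decoupled almost periodic systems with time-independent speeds we prove a nonautonomous spectral criterion: finite time stabilization, superstability, and emptiness of the spectrum are equivalent. None of the results assumes robustness or a triangular structure.
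\end{abstract}

\section{Problem setting and main results}\label{sec:problem}

We consider the $n\times n$-system
\begin{equation}\label{eq:sys}
\p_tu+A(x,t)\p_xu+B(x,t)u=0,\qquad 0<x<1,\ t>0,
\end{equation}
with the boundary and initial conditions
\begin{align}
u_{out}(t)&=P(t)u_{in}(t),\qquad t>0,\label{eq:bc}\\
u(x,0)&=\varphi(x),\qquad 0<x<1.\label{eq:ic}
\end{align}
Here $A=\diag(a_1,\dots,a_n)$, while $B$ and $P$ are full matrices. For a fixed $0\le m\le n$, let $E_+$ be the projection onto the first $m$ coordinates and let $E_-=I-E_+$. Then
\[
u_{out}(t)=E_+u(0,t)+E_-u(1,t),\qquad u_{in}(t)=E_+u(1,t)+E_-u(0,t).
\]
Throughout the paper we assume that, for some $a>0$,
\begin{gather}
a\le a_j\le 1/a\ \text{ for } j\le m,\qquad a\le -a_j\le 1/a\ \text{ for } j>m,\label{h1}\\
A,B \text{ are real analytic on } [0,1]\times\R, \text{ and } P \text{ is real analytic on }\R,\label{h2}\\
B \text{ is diagonal, or each } a_j-a_k \text{ vanishes either identically or nowhere.}\label{h3}
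\end{gather}
The system is called \emph{decoupled} if $B$ is diagonal. For each $\varphi\in L^2(0,1)^n$, integration along characteristics gives a unique $L^2$-generalized solution (see, e.g., \cite{KL18,CHOS}). We denote the corresponding evolution family by $U(t,s)$.

\begin{defn}
The problem \eqref{eq:sys}--\eqref{eq:ic} is \emph{finite time stabilizable (FTS)} \cite{KL21} if there is $T$ such that all solutions vanish for $t>T$. The infimum of such $T$ is the \emph{optimal stabilization time} $T_{opt}$. The problem is \emph{$C^\infty$-smoothing} if there is $T$ such that all solutions are of class $C^\infty$ on $[0,1]\times(T,\infty)$.
\end{defn}

Our aim is to decide whether a given problem is FTS and to find $T_{opt}$. The answers are expressed by a formal series, which we now construct.

Let $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$, and put $y_j=1-x_j$. The $j$-th characteristic starting at $(x_j,s)$ is the curve $t=\om_{j,x}(s)$, where
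\[
\p_x\om_{j,x}(s)=1/a_j(x,\om_{j,x}(s)),\qquad \om_{j,x_j}(s)=s.
\]
It reaches the opposite end at the time $h_j(s)=\om_{j,y_j}(s)\in[s+a,s+1/a]$. For an increasing analytic diffeomorphism $w$ of $\R$ we write $[w]g=g\circ w^{-1}$, and we set
\[
Z(x)=\diag([\om_{1,x}],\dots,[\om_{n,x}]),\qquad H=\diag([h_1],\dots,[h_n]).
\]

A \emph{Volterra germ} is an operator
\begin{equation}\label{volt}
g\mapsto c(t)g(t)+\int_s^tk(t,r)g(r)\,dr,
\end{equation}
where the \emph{leading coefficient} $c$ is analytic on $\R$ and $k$ is the germ of an analytic function along the whole diagonal $t=r$. For each $s\in\R$ it acts on functions $g$ defined near $s$. Volterra germs form a ring $\cV$, which is invariant under conjugation by $[w]$.

Let $g$ be analytic near $s$. The \emph{$j$-wave with profile $g$} is the analytic solution of \eqref{eq:sys} near the curve $t=\om_{j,x}(s)$ such that
\begin{equation}\label{wave}
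u_i(x_j,t)=\delta_{ij}g(t)\ \text{ if } a_i\equiv a_j,\qquad u_i=0\ \text{ on the curve if } a_i\not\equiv a_j.
\end{equation}
In the decoupled case we take $u_i\equiv0$ for $i\ne j$. By Lemma~\ref{lem:wave} below, this wave has the form $u(x,\cdot)=V(x)Z(x)(ge_j)$, where $V(x)$ is an invertible matrix over $\cV$. Put $D_0=E_+-PE_-$ and $D_1=E_--PE_+$. For a sum of waves $u=V(x)Z(x)g$ we have
\begin{equation}\label{Q}
\begin{gathered}
u_{out}-Pu_{in}=D_0u(0,\cdot)+D_1u(1,\cdot)=(Q_0+Q_1H)g,\\
Q_0=D_0V(0)E_++D_1V(1)E_-,\qquad Q_1=D_0V(0)E_-+D_1V(1)E_+.
\end{gathered}
\end{equation}
The matrix $Q_0$ has leading coefficient $I$ and is therefore invertible over $\cV$.

\begin{defn}
The \emph{full reflection matrix} is $S=-Q_0^{-1}Q_1$. The \emph{reflection series} is
\[
\Psi=H+HSH+HSHSH+\dots=\sum_w\Psi_w[w].
\]
Here $w$ runs through the distinct maps that are compositions of $h_1,\dots,h_n$, and the $\Psi_w$ are matrices over $\cV$. The series \emph{terminates} if only finitely many $\Psi_w$ are nonzero.
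\end{defn}

Since $h_j(s)\ge s+a$, each $\Psi_w$ is a finite sum. The Taylor coefficients of the kernels in $V(x)$, and hence in $S$, are found recursively from the transport equations of geometrical optics. In the decoupled case $S$ is just the matrix function
\begin{equation}\label{Sdec}
S(t)=P(t)\diag(c_1(t),\dots,c_n(t)),\quad
c_j(h_j(s))=\exp\Bigl(-\int_{x_j}^{y_j}\frac{b_{jj}}{a_j}(x,\om_{j,x}(s))\,dx\Bigr).
\end{equation}

Suppose first that $A$ does not depend on $t$. Then $h_j(s)=s+\tau_j$ with the \emph{travel times} $\tau_j=\int_0^1dx/|a_j(x)|$. In this case we write $\Psi=\sum_r\Psi_rz^r$, where $(z^rg)(t)=g(t-r)$. The following is our main result.

\begin{thm}\label{thm:main}
Let $A=A(x)$, and put $\Theta=\tau_1+\dots+\tau_n$. The following statements are equivalent:
\begin{itemize}
\item[(i)] the problem \eqref{eq:sys}--\eqref{eq:ic} is FTS;
\item[(ii)] all solutions vanish for $t\ge\Theta$;
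\item[(iii)] the problem is $C^\infty$-smoothing;
\item[(iv)] the reflection series terminates;
\item[(v)] $\Psi_r=0$ for the finitely many exponents $r$ with $\Theta<r\le\Theta+\max_j\tau_j$.
\end{itemize}
If they hold, then $T_{opt}=\max\{r:\Psi_r\ne0\}$.
\end{thm}

Thus, if all singularities disappear in a finite time, then so do the solutions. Moreover, no analytic choice of $B(x,t)$ and $P(t)$ gives a finite stabilization time larger than $\Theta$.

For almost all travel times the criterion is combinatorial. Let $G_S$ be the directed graph on $\{1,\dots,n\}$ which has the arrow $(j,k)$ exactly when $S_{jk}\ne0$.

\begin{cor}\label{cor:graph}
Let $A=A(x)$, and let $\tau_1,\dots,\tau_n$ be rationally independent. Then the problem is FTS if and only if $G_S$ is acyclic.
\end{cor}

For time-dependent speeds put
\[
\Theta(t)=\sum_{j=1}^n\int_0^1\frac{dx}{|a_j(x,t)|},\qquad
\kappa(t)=\max_{j,x}\frac{\p_ta_j(x,t)}{a_j(x,t)}.
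\]

\begin{thm}\label{thm:time}
Let $A=A(x,t)$.
\begin{itemize}
\item[(i)] If the problem is $C^\infty$-smoothing, in particular if it is FTS, then the reflection series terminates. For decoupled systems these three properties are equivalent.
\item[(ii)] If the problem is FTS, then $T_{opt}=\max\{w(0):\Psi_w\ne0\}$.
\item[(iii)] If the problem is FTS, then
\begin{equation}\label{bound}
\int_0^T\exp\Bigl(-\int_t^T\kappa(r)\,dr\Bigr)dt\le\Theta(T)\qquad\text{for all }0<T\le T_{opt}.
\end{equation}
\end{itemize}
\end{thm}

For instance, \eqref{bound} gives $T_{opt}\le n/a$ if $\kappa\le0$. If $\kappa\le\kappa_0$ with $0<\kappa_0<a/n$, it gives $T_{opt}\le-\kappa_0^{-1}\log(1-n\kappa_0/a)$.

Our last result is a spectral criterion. The problem is called \emph{superstable} if for each $\gamma>0$ there is $C_\gamma$ such that $\|U(t,s)\|\le C_\gamma e^{-\gamma(t-s)}$ for all real $t\ge s$. For bounded coefficients, let $\cG$ be the generator of the evolution semigroup $(e^{t\cG}f)(s)=U(s,s-t)f(s-t)$ on $L^2(\R;L^2(0,1)^n)$. It is the operator $-\p_t-A\p_x-B$ with the boundary conditions \eqref{eq:bc}.

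\begin{thm}\label{thm:spec}
Let the system be decoupled, with $A=A(x)$. Suppose that $B$ and $P$ are almost periodic in $t$, uniformly in $x$, and have bounded holomorphic extensions to a strip $|\operatorname{Im}t|<\eta_0$. The following statements are equivalent:
\begin{itemize}
\item[(i)] the problem is FTS;
\item[(ii)] the problem is superstable;
\item[(iii)] the spectrum of $\cG$ is empty.
\end{itemize}
In particular, for periodic coefficients the problem is FTS if and only if the monodromy operator has spectrum $\{0\}$.
\end{thm}

Section~\ref{sec:mot} discusses earlier work, examples, and the cases that remain open. The proofs are in Section~\ref{sec:proofs}. After some preliminaries we prove there Theorem~\ref{thm:time}, then Theorem~\ref{thm:main} with its corollary, and finally Theorem~\ref{thm:spec}.

\section{Motivation and comments}\label{sec:mot}

\subsection{Motivation and related work}

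Our starting point is the paper of Kmit and Lyul'ko \cite{KL21} on decoupled systems. For autonomous problems they prove that FTS, superstability, and emptiness of the spectrum are equivalent; see also \cite{Elt}. For nonautonomous problems they characterize \emph{robust} FTS, that is, FTS for all choices of the speeds and of the diagonal matrix $B$, by acyclicity of the graph of $P$. Their estimates of $T_{opt}$ concern this acyclic case. They close by pointing out that FTS of an individual problem is a harder question.

Kmit \cite{Kmit22} later characterized FTS for decoupled systems, also with nonlinear boundary conditions, by the vanishing of some power of the propagation operator at some time. That criterion needs only $C^1$ coefficients, but it gives no bound on the power or on the time. Lyul'ko \cite{Lyu} treated quasilinear systems with smoothing boundary conditions, obtaining FTS in the decoupled case and exponential stability in the coupled case. Coupled perturbations of decoupled FTS problems become $C^1$ in a finite time under a Levi-type condition, and small ones are exponentially stable \cite{KL18}. We know of no earlier necessary and sufficient condition for FTS of a given coupled nonautonomous problem.

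A different task is to design controls or nonlocal feedbacks that bring a system to rest; see \cite{CHOS} and the survey \cite{HO}. In that setting Coron and Nguyen \cite{CN} found that smooth time dependence of the coupling can increase the optimal control time. They also showed that analytic dependence does not, under a rank condition on the boundary matrix. The equivalence of (i) and (ii) in Theorem~\ref{thm:main} is a result of the same kind for arbitrary closed-loop problems \eqref{eq:sys}--\eqref{eq:ic}.

In the autonomous case a bound like $T_{opt}\le\Theta$ comes from the characteristic determinant and Cramer's rule, as in Henry's work on small solutions \cite{Henry}. A nonautonomous problem has no such determinant. We replace it by three arguments:
\begin{itemize}
\item a count of degrees of freedom, in the spirit of Landau \cite{Landau}, which bounds $T_{opt}$;
\item Gaussian elimination in two division rings of kernels, combined with an index computation, which shows that no smooth part of a solution survives the singularities;
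\item Ore's elimination \cite{Ore}, combined with Hadamard's inequality, which gives the spectral criterion.
\end{itemize}
The waves \eqref{wave} are the progressing waves of Lax \cite{Lax} and Ludwig \cite{Ludwig}. The calculus of analytic kernels goes back to Volterra and P\'er\`es \cite{VP}. Traces of the form $\Tr(Q^{-1}[\chi,Q])$ are a standard way to express an index; see, e.g., \cite[Appendix C]{Kitaev}. For decoupled systems, $\Psi$ is the known expansion of solutions to difference equations \cite{CMS}.

\subsection{Related stability concepts}

For bounded coefficients, FTS that is uniform in the initial time implies superstability, which in turn implies exponential stability. Exponential stability of periodic difference-delay equations is characterized in \cite{BFP}.

The result closest to Theorem~\ref{thm:spec} is due to Sadel and Xu \cite{SX}: an analytic matrix cocycle whose Lyapunov exponents all equal $-\infty$ is nilpotent. It covers quasi-periodic analytic coefficients and commensurate travel times, since the problem then reduces to a matrix cocycle. Theorem~\ref{thm:spec} allows arbitrary travel times, for which this reduction is not available.

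\subsection{Further comments}

\subsubsection{About FTS problems with cycles}

Let $n=2$, $A=\diag(1,-1)$, $B=0$, and $P(t)=2e(t)e(t)^T$, where $e(t)=(\cos\frac{\pi t}2,\sin\frac{\pi t}2)^T$. Since $P(t)P(t-1)=0$, the problem is FTS with $T_{opt}=\Theta=2$. Yet the graph of $P$ is complete, and every problem with frozen coefficients is unstable.

Cancellations can also involve the interior coupling. Consider
\begin{gather*}
j\,\p_tu_j+\p_xu_j=f_j\quad(j\le4),\qquad f=(0,\ 0,\ 2u_1-u_2,\ 2u_2-3u_1),\\
u_1(0,t)=u_2(0,t)=p(t)\bigl(u_3(1,t)+u_4(1,t)\bigr),\qquad u_3(0,t)=u_4(0,t)=0.
\end{gather*}
For $t>4$, integration along characteristics gives $u_3(1,t)=-u_4(1,t)=\int_1^2u_1(0,t-r)\,dr$. Hence this strictly hyperbolic problem is FTS for every $p$.

\subsubsection{About the sharpness of the bounds}

Let $a_j=\alpha(t)>0$ for all $j$, let $B=0$, and let $P$ be a nilpotent Jordan block of size $n$. Then $\int_0^{T_{opt}}\alpha\,dt=n$, $\kappa=\alpha'/\alpha$, and $\Theta(T)=n/\alpha(T)$. So \eqref{bound} is an equality at $T=T_{opt}$, whatever $\alpha$ is. The same $B$ and $P$ give $T_{opt}=\Theta$ for any time-independent speeds.

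\subsubsection{About the assumptions}

Analyticity in $t$ cannot be replaced by smoothness. Take $\p_tu+\p_xu=0$ with $u(0,t)=p(t)u(1,t)$, where $p=1$ for $t\le N$ and $p=0$ for $t\ge N+1$. This problem is FTS with $T_{opt}\ge N$, although $\Theta=1$.

Neither can analyticity in $x$. Consider
\begin{equation}\label{ex}
\p_tu_1+\p_xu_1=bu_2,\qquad \p_tu_2-\p_xu_2=bu_1,\qquad u_1(0,t)=u_2(1,t)=0,
\end{equation}
with a nonzero $b=b(x)\ge0$ in $C_0^\infty(0,1)$. This is the restriction of a Cauchy problem on the line, and all singularities leave $[0,1]$ by the time $t=1$. By positivity, solutions with positive initial data never vanish.

Theorem~\ref{thm:spec} fails for coupled systems. Take \eqref{ex} with $b=e^{it}$, which is a real $4\times4$-system. Here $S_{11}=S_{22}=0$ and $S_{12},S_{21}\ne0$, so $\Psi$ does not terminate and the problem is not FTS. For a large integer $N$, the operator $U(\zeta+2\pi N,\zeta)$ is compact by the smoothing theorem of \cite{KL18}. It is entire in $\zeta$ and tends to $0$ as $\operatorname{Im}\zeta\to+\infty$. Its nonzero spectrum is the same for all real $\zeta$, and is therefore empty by the analytic Fredholm theorem. So the problem is superstable.

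Theorem~\ref{thm:spec} also fails for time-dependent speeds. Take $n=1$, $B=0$, $P(t)=\sin2\pi t$, and $1/a_1=1+\frac12\sin2\pi(t-x)$. Modulo $1$, the map $h_1$ is the time-one map of $\dot s=\frac12\sin2\pi s$. For each $\delta>0$, every orbit of $h_1$ meets the set $\{|P|>\delta\}$ a uniformly bounded number of times. Hence the problem is superstable, but $\Psi$ does not terminate.

\subsubsection{About the remaining cases}

Two questions about time-dependent speeds are left open. We do not know whether termination of $\Psi$ implies FTS when the system is also coupled. Nor do we know whether $T_{opt}$ is bounded in terms of $n$ and $a$ alone, since \eqref{bound} may impose no restriction when $\kappa$ is large.

\section{Stabilization criteria}\label{sec:proofs}

We write $\Phi=(I-SH)^{-1}=I+SH+SHSH+\cdots$, so that $\Psi=H\Phi$. The series $\Phi$ terminates if and only if $\Psi$ does.

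\subsection{Preliminary statements}

\begin{lemma}\label{lem:germ}
{\rm(i)} A square matrix over $\cV$ whose leading coefficient is invertible at every $t$ is invertible.

{\rm(ii)} For each nonzero element of $\cV$ there is an integer $\mu\ge0$ such that, for all $s$ outside a locally finite set, this element raises the order of vanishing at $s$ by exactly $\mu$. In particular, $\cV$ has no zero divisors.
\end{lemma}

\begin{proof}
(i) Divide by the leading coefficient. The Neumann series of iterated Volterra kernels converges on small complex bidiscs centered on the diagonal.

(ii) If $c\not\equiv0$ in \eqref{volt}, take $\mu=0$. Otherwise $k(t,r)=(t-r)^{\mu-1}k_0(t,r)$ with $k_0(s,s)\not\equiv0$. The integral $\int_s^t(t-r)^{\mu-1}(r-s)^l\,dr$ is a positive multiple of $(t-s)^{l+\mu}$.
\end{proof}

\begin{lemma}\label{lem:wave}
The $j$-wave with profile $g$ exists and equals $V(x)Z(x)(ge_j)$, where $V(x)$ is an invertible matrix over $\cV$. The $j$-th column of $V(x_j)$ has leading coefficient $e_j$.
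\end{lemma}

\begin{proof}
In the decoupled case $V(x)$ is a diagonal matrix of exponential factors as in \eqref{Sdec}. In the other case of \eqref{h3}, let $I_j=\{i:a_i\equiv a_j\}$ and substitute $t=\om_{j,x}(\theta)$. The system becomes
\begin{equation}\label{goursat}
\p_xu_i=(\tilde Bu)_i\quad(i\in I_j),\qquad \p_\theta u_i+\alpha_i\p_xu_i=(\tilde Bu)_i\quad(i\notin I_j),
\end{equation}
with analytic $\alpha_i$ and $\tilde B$. The data are $u_i(x_j,\theta)=\delta_{ij}g(\theta)$ for $i\in I_j$ and $u_i(x,s)=0$ for $i\notin I_j$. They determine all $\theta$-derivatives of $u$ at $\theta=s$, so an analytic solution is unique.

Take first $g=1$. Fix $s_0\in\R$ and consider the complex domain
\[
\Omega=\{(x,\theta,s)\in\CC^3:\ |s-s_0|<\delta,\ \ \dist(x,[0,1])+\Lambda|\theta-s|<\delta\},
\]
where $\Lambda>1$ exceeds all $|\alpha_i|$ near $[0,1]\times\{s_0\}$. Integrate the first group of equations over the segment $[x_j,x]$. Integrate the second group over the segment $[s,\theta]$, along the solution of $dx/d\theta=\alpha_i$ through $(x,\theta)$. All these paths stay in $\Omega$.

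On bounded holomorphic functions with the norm $\sup_\Omega e^{-\lambda|x-x_j|}|u|$, the two integral operators have norms at most $C/\lambda$ and $C\delta e^{\lambda\delta}$. Choosing $\lambda$ large and then $\delta$ small gives a contraction. We obtain a solution $W(x,\theta,s)$ that is analytic in all its variables. By uniqueness, the solutions for different $s_0$ fit together.

For general $g$ put
\begin{equation}\label{duhamel}
\begin{aligned}
u(x,\theta)&=W(x,\theta,s)g(s)+\int_s^\theta W(x,\theta,r)g'(r)\,dr\\
&=W(x,\theta,\theta)g(\theta)-\int_s^\theta\p_rW(x,\theta,r)g(r)\,dr.
\end{aligned}
\end{equation}
Only the components $i\notin I_j$ are differentiated in $\theta$ in \eqref{goursat}, and for them $W_i(x,\theta,\theta)=0$. So $u$ solves \eqref{goursat} with the required data, even if $g$ is only smooth. Conjugating the Volterra germ in \eqref{duhamel} by $[\om_{j,x}]$ gives the $j$-th column of $V(x)$. The leading coefficient of $V(x)$ is block diagonal. Its blocks are fundamental matrices of linear ordinary differential equations, equal to the identity at $x=x_j$. Hence Lemma~\ref{lem:germ}(i) applies.
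\end{proof}

We identify operators acting on functions of $t\in\R$ with their distribution kernels $K(t,s)$. Call $K$ \emph{forward} if it is supported in some half-plane $t-s\ge-C$, \emph{backward} if it is supported in some half-plane $t-s\le C$, and \emph{proper} if it is both.

Let $\sum_wK_w[w]$ be a formal sum, where the $K_w$ are matrices over $\cV$ and the graphs $t=w(s)$ form a locally finite family. Near its graph, $K_w[w]$ has a kernel of the form
\[
\tilde c(t)\delta(t-w(s))+\tilde k(t,s)\one_{t>w(s)}
\]
with analytic $\tilde c$ and $\tilde k$. We say that $K$ has the \emph{symbol} $\sigma(K)=\sum_wK_w[w]$ if, near each point of $\R^2$, it differs by a $C^\infty$-function from the sum of the terms whose graphs pass through that point. If the difference is always analytic, $K$ is called \emph{piecewise analytic}.

Distinct analytic graphs meet in a discrete set. Applying $K$ to a cut-off step function and using Lemma~\ref{lem:germ}(ii), we get the following fact:
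\begin{equation}\label{sing}
\parbox{0.85\textwidth}{if $K_w\ne0$, then for all $s$ outside a countable set there is a bounded $f$, supported arbitrarily near $s$, such that $Kf$ is not $C^\infty$ near $w(s)$.}
\end{equation}
In particular, the symbol is unique.

\begin{lemma}\label{lem:comp}
Let $K$ and $\tilde K$ have symbols. Suppose that both are forward, or both are backward, or one of them is proper. Then $\sigma(K\tilde K)=\sigma(K)\sigma(\tilde K)$. If both are piecewise analytic, then so is $K\tilde K$.
\end{lemma}

\begin{proof}
For $(t,s)$ near a fixed point $(t_0,s_0)$, only a compact range of $r$ contributes to $\int K(t,r)\tilde K(r,s)\,dr$. This range contains finitely many points of the form $w^{-1}(t_0)$ or $\tilde w(s_0)$. Cut it into short intervals on which the local forms of both kernels are valid. We arrange that each interval contains at most one of these points, and that none of them is an endpoint.

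On each interval the integrand is a finite sum of smooth (analytic) functions multiplied by singular factors. Each summand has at most one factor $\one_{r<w^{-1}(t)}$ or $\delta(r-w^{-1}(t))$, and at most one factor $\one_{r>\tilde w(s)}$ or $\delta(r-\tilde w(s))$. With fewer than two singular factors, the integral is smooth (analytic) in $(t,s)$. With two, we have $w^{-1}(t_0)=\tilde w(s_0)$, and the integral is the kernel of $K_w[w]\tilde K_{\tilde w}[\tilde w]$.
\end{proof}

The system \eqref{eq:sys} is also hyperbolic with $x$ as the evolution variable. Let $M(x,\xi)$ be the operator $u(\xi,\cdot)\mapsto u(x,\cdot)$ on solutions in $[0,1]\times\R$. Its kernel is supported in $|t-s|\le|x-\xi|/a$. The boundary conditions for $u=M(\cdot,0)v$ read $Lv=0$, where
\[
L=D_0+D_1M(1,0).
\]
Let $f$ vanish for $t\ll0$. There is a unique solution $u$ of \eqref{eq:sys} in $[0,1]\times\R$ that vanishes for $t\ll0$ and satisfies $u_{out}-Pu_{in}=f$. Put $Xf=u(0,\cdot)$. The operator $X$ is supported in $t\ge s$. By standard well-posedness it acts continuously on such $f$, both in $L^2_{loc}$ and in $C^\infty$. On these functions $LX=XL=I$.

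\begin{lemma}\label{lem:symb}
The operators $M(x,\xi)$ and $L$ are piecewise analytic, and
\begin{gather}
\sigma(M(x,\xi))=V(x)Z(x)Z(\xi)^{-1}V(\xi)^{-1},\label{sM}\\
\sigma(L)=Q_0(I-SH)Z(0)^{-1}V(0)^{-1},\qquad \sigma(X)=V(0)Z(0)\Phi Q_0^{-1}.\label{sL}
\end{gather}
\end{lemma}

\begin{proof}
Let $s_0$ range over a compact set. Let $\delta>0$ be small, let $|x-\xi|<a\delta$, and let $f\in C_0^\infty(s_0-\delta,s_0+\delta)^n$. For $t<s_0+3\delta$, the expression $V(x)Z(x)Z(\xi)^{-1}V(\xi)^{-1}f$ involves the Volterra kernels only near the diagonal, so it is well defined. By \eqref{duhamel} it solves \eqref{eq:sys}, and it equals $f$ at $x=\xi$. By uniqueness it coincides with $M(x,\xi)f$ for $t<s_0+2\delta$.

Together with the support property of $M$, this proves piecewise analyticity and \eqref{sM} on any given bounded subset of $\R^2$, provided $|x-\xi|$ is small. For general $x$ and $\xi$, write $M(x,\xi)$ as a product of short steps and use Lemma~\ref{lem:comp}. The formula for $\sigma(L)$ then follows from \eqref{Q}.

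Cut off the terms of $V(0)Z(0)\Phi Q_0^{-1}$ smoothly near their graphs and add them up. We get a forward operator $Y$ with this symbol. By Lemma~\ref{lem:comp}, $LY=I+R$, where $R$ is a smooth forward kernel. Hence $Y=X+XR$. The kernel of $XR$ is smooth because $X$ is continuous in $C^\infty$.
\end{proof}

\subsection{Optimal stabilization time: Proof of Theorem \ref{thm:time}}

Put $T_1=\sup\{w(0):\Psi_w\ne0\}$. The series $\Psi$ terminates if and only if $T_1<\infty$.

\subsubsection{Proof of part (i)}

Suppose that all solutions are $C^\infty$ for $t>T$. We claim that
\begin{equation}\label{T1}
T_1\le T.
\end{equation}
Otherwise some $\Psi_w$ with $w(0)>T$ has a nonzero row, say the $j$-th. By Lemma~\ref{lem:symb},
\[
\sigma(M(y_j,0)X)=V(y_j)Z(y_j)\Phi Q_0^{-1}.
\]
The $j$-th rows of $Z(y_j)\Phi$ and $\Psi$ coincide, and $V(y_j)$ and $Q_0$ are invertible over $\cV$. So this symbol has a nonzero coefficient at $[w]$. By \eqref{sing} there is a bounded $f$ with compact support in $t<0$ such that $M(y_j,0)Xf$ is not smooth on $(T,\infty)$. But $M(\cdot,0)Xf$ solves \eqref{eq:sys}, \eqref{eq:bc} for $t>0$ with $L^2$ initial data. This contradiction proves \eqref{T1}.

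Now let the system be decoupled and let $\Psi$ terminate. Then $SH$ and $\Phi$ are finite sums of weighted composition operators. Every solution satisfies $(I-SH)u_{out}=0$ for $t>1/a$. Applying $\Phi$, we see that $u_{out}$ vanishes after a time independent of $\varphi$. So the problem is FTS.

\subsubsection{Proof of part (ii)}

Let the problem be FTS. Then $T_1\le T_{opt}$ by \eqref{T1}. To prove the opposite inequality we show that enough solutions are analytic in $t$ for $t>T_1$.

By Cartan's theorem \cite{Cartan}, the first cohomology group of $\R^2$ with coefficients in the sheaf of real analytic functions vanishes. The local kernels prescribed by $\sigma(X)$ differ by analytic functions on overlaps. Hence there is a piecewise analytic kernel $Y$ with $\sigma(Y)=\sigma(X)$; we claim nothing about its support. Since $L$ is proper, Lemma~\ref{lem:comp} gives $YL=I+R$, where $R$ is analytic on $\R^2$.

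Fix $\xi\in(0,1)$ and $f\in C_0^\infty(-\infty,0)^n$, and put
\begin{equation}\label{green}
u(x,\cdot)=\one_{x>\xi}M(x,\xi)f+M(x,0)v,\qquad v=-XD_1M(1,\xi)f.
\end{equation}
This function satisfies \eqref{eq:bc}, solves \eqref{eq:sys} for $x\ne\xi$, and has the jump $f$ across $x=\xi$. For $t>0$ it is therefore a solution of our problem, and so it vanishes for large $t$. In particular, $v=u(0,\cdot)$ has compact support. We may thus write $v=YLv-Rv$, which gives
\[
u(x,\cdot)=Gf-M(x,0)Rv,\qquad G=\one_{x>\xi}M(x,\xi)-M(x,0)YD_1M(1,\xi).
\]
The kernel of $M(x,0)R$ is analytic, and $G$ is piecewise analytic. Using $D_1V(1)Z(1)=Q_1HE_++Q_0E_-$ and $\Phi SH=\Phi-I$, we find
\[
\sigma(G)=V(x)Z(x)\bigl(\one_{x>\xi}I+(\Phi-I)E_+-\Phi E_-\bigr)Z(\xi)^{-1}V(\xi)^{-1}.
\]
Each map occurring here has the form $\om_{j,x}\circ w\circ\om_{k,\xi}^{-1}$, where $w$ occurs in the $j$-th row of $\Phi$. Then $h_j\circ w$ occurs in $\Psi$. So the value of this map at any $s<0$ is less than $h_j(w(0))\le T_1$. It follows that $G$ is analytic in $\{t>T_1,\ s<0\}$, and hence $u(x,\cdot)$ is analytic on $(T_1,\infty)$. As it vanishes for large $t$, it vanishes on this whole interval.

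Finally, let $\varphi\in C_0^\infty(0,1)^n$ and $\psi\in C_0^\infty(-\infty,0)$. Take $f=A(\xi,\cdot)^{-1}\varphi(\xi)\psi$ in \eqref{green} and integrate in $\xi$. We obtain the solution that starts from rest and has the source $\varphi(x)\psi(t)$ in \eqref{eq:sys}. It vanishes for $t>T_1$. When $\psi\ge0$ concentrates at $0$ with unit mass, its value at $t=0$ tends to $\varphi$ in $L^2$. Hence $U(t,0)=0$ for $t>T_1$.

\subsubsection{Proof of part (iii)}

We will show that a signal sent during the time interval $(0,T)$ can be recovered from the state at the time $T$. The following lemma turns this into an inequality between lengths.

\begin{lemma}\label{lem:count}
Let $J_0\subset\R$ be a finite union of bounded open intervals, and let $J_1,\dots,J_n$ be compact intervals. Let $K:L^2(J_0)^d\to\bigoplus_{i=1}^nL^2(J_i)^N$ have components that are finite sums of terms $F\cdot(v\circ g)$. Here $v$ is extended by zero, $F$ is a smooth matrix function, and $g:J_i\to\R$ is smooth with $0<|g'|\le1$. If $\|Kv\|\ge c\|v\|$ for some $c>0$ and all $v$, then
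\[
d\,|J_0|\le N(|J_1|+\dots+|J_n|).
\]
\end{lemma}

\begin{proof}
Fix an integer $l\ge1$ and let $\lambda\to\infty$. On each component of $J_0$ take the trigonometric polynomials that are periodic on this component and have frequencies at most $\lambda$ in modulus. Require their derivatives of order less than $l$ to vanish at the endpoints. This gives a subspace $E\subset H_0^l(J_0)^d$ of dimension $d|J_0|\lambda/\pi+O(1)$, on which $\|v^{(k)}\|\le\lambda^k\|v\|$ for $k\le l$. By the chain rule, for $v\in E$ and large $\lambda$,
\[
\|(Kv)^{(l)}\|\le(C\lambda^l+C_l\lambda^{l-1})\|v\|\le\tilde\lambda^{\,l}\|Kv\|,\qquad\tilde\lambda=(2C/c)^{1/l}\lambda.
\]
The constant $C$ does not depend on $l$, because $|g'|\le1$.

Suppose that, on each $J_i$, the function $Kv$ satisfies periodic boundary conditions up to order $l-1$ and has no Fourier modes of frequency at most $\tilde\lambda$ in modulus. Then the last inequality forces $Kv=0$, and so $v=0$. We have imposed $N\sum_{i\ge1}|J_i|\tilde\lambda/\pi+O(1)$ linear conditions, and this number must be at least $\dim E$. Let $\lambda\to\infty$ and then $l\to\infty$.
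\end{proof}

Fix $0<T\le T_{opt}$. By part (ii) there are $j,k$ such that the finite set $\mathcal W=\{w:(\Psi_w)_{jk}\ne0\}$ contains a map with $w(0)\ge T$. Put $\bar w(t)=\max_{w\in\mathcal W}w(t)$. Then $\bar w(t)>T$ for $t>0$. Let $\mu$ be the largest of the integers given by Lemma~\ref{lem:germ}(ii) for the germs $(\Psi_w)_{jk}$, $w\in\mathcal W$.

\emph{Passing to jets.} Fix $N>\mu$. Identify germs at $s$, taken modulo $(t-s)^N$, with $\R^N$. For $K_w\in\cV$, the operator $K_w[w]$ maps such jets at $s$ to jets at $w(s)$. It does so by a matrix $F(s)$ that is analytic in $s$. Let it act on functions $g:\R\to\R^N$ by
\[
(K_w[w]g)(w(s))=F(s)g(s).
\]
This action respects sums and products.

Let $J_0$ be a finite union of open intervals with closure in $(0,T)$. We require this closure to avoid the points $t$ at which two maps of $\mathcal W$ coincide, or at which $w(t)$ is exceptional for $(\Psi_w)_{jk}$ in Lemma~\ref{lem:germ}(ii). There are finitely many such points in $[0,T]$. Regard the values of $v\in L^2(J_0)^{N-\mu}$ as jets of polynomials of degree less than $N-\mu$. Put
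\[
g=\Phi(ve_k),\qquad J_i=[h_i^{-1}(T),T],\qquad Kv=(g_i|_{J_i})_{i\le n}.
\]

\emph{The lower bound for $K$.} For $t>T$ we have $g=SHg$. Proceeding in time steps of length $a$, we get $\|Hg\|_{L^2(T,\bar w(T))}\le C\|Kv\|$. On the other hand, $(Hg)_j=\Psi_{jk}v$.

Evaluate the last identity at $\bar w(t)$, where $t\in J_0$. Exactly one $w\in\mathcal W$ has $w(t)=\bar w(t)$. Its term raises orders of vanishing by at most $\mu$, so it acts injectively on $v(t)$, uniformly in $t\in J_0$. The other terms involve $v$ at the points $w^{-1}(\bar w(t))\ge t+\delta$, with some fixed $\delta>0$. Hence
\[
\|v\|_{L^2(s,\infty)}\le C\|Kv\|+C\|v\|_{L^2(s+\delta,\infty)}\qquad\text{for all }s.
\]
Finitely many iterations give $\|v\|\le C\|Kv\|$.

\emph{The choice of coordinates.} We may replace $\kappa$ by a smooth majorant and pass to the limit at the end. Differentiating the equation of characteristics in $s$ gives
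\begin{equation}\label{dist}
\p_s\om_{i,x}(s)=\exp\Bigl(-\int_s^{\om_{i,x}(s)}\frac{\p_ta_i}{a_i}\,dt\Bigr)\ge\exp\Bigl(-\int_s^{\om_{i,x}(s)}\kappa\,dt\Bigr),
\end{equation}
where the first integral is taken along the characteristic. On the line containing $J_0$ use a coordinate $\rho$ with $\rho'(t)=\exp(-\int_t^T\kappa)$. Parametrize $s\in J_i$ by the point $x$ with $\om_{i,x}(s)=T$, and use the coordinate $\zeta=\int_0^xd\xi/|a_i(\xi,T)|$. In these coordinates the total length of $J_1,\dots,J_n$ is $\Theta(T)$.

Each term of $K$ evaluates $v$ at a point $t$ defined by $\om_{i,x}(w(t))=T$, where $w$ is a composition of $h_1,\dots,h_n$. Differentiating this relation and applying \eqref{dist} to each factor, we get
\[
|d\zeta|=(\om_{i,x}\circ w)'(t)\,|dt|\ge|d\rho|.
\]
Lemma~\ref{lem:count} now gives $(N-\mu)|\rho(J_0)|\le N\Theta(T)$. Let $N\to\infty$, and then let $J_0$ exhaust $(0,T)$ up to a finite set. This proves \eqref{bound} and completes the proof of Theorem~\ref{thm:time}.

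\subsection{Smoothing and algebraic criteria: Proof of Theorem \ref{thm:main}}

From now on $A=A(x)$, and we write $\p=\p_t$. The main implication is (iv)$\Rightarrow$(i). To prove it, we construct a forward and a backward inverse of $L$ and show that they coincide.

\subsubsection{Two division rings}

We now allow complex values and derivatives. A kernel is called \emph{piecewise smooth (analytic)} if it has the following form for some locally finite set of lines $t-s=r$. In the strips between the lines it is smooth (analytic) up to the boundary. On each line it may also contain finitely many terms $c_{rl}(t)\delta^{(l)}(t-s-r)$, $l\ge0$, with smooth (analytic) coefficients.

Write the Taylor series of the jump across such a line as $\sum_{l<0}c_{rl}(t)(t-s-r)^{-l-1}/(-l-1)!$. We identify the symbol with the formal series
\begin{equation}\label{formal}
\sum_r\sum_{l\le l_r}c_{rl}(t)\,\p^lz^r.
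\end{equation}
The commutator $[\p,K]$ has the kernel $(\p_t+\p_s)K$, and this derivative is tangent to the lines. So derivatives can be moved out of products, and Lemma~\ref{lem:comp} remains true. The series \eqref{formal} multiply by the usual rules
\[
\p^lc=\sum_{\nu\ge0}\binom l\nu c^{(\nu)}\p^{l-\nu},\qquad z^rc=c(\cdot-r)z^r,\qquad z^r\p=\p z^r.
\]

Let $\cF$ be the field of functions meromorphic near $\R$. Let $\DD_+$ consist of the series \eqref{formal} with coefficients in $\cF$ in which $r$ runs through a locally finite set bounded below. Define $\DD_-$ in the same way, with $r$ bounded above. The \emph{leading term} of a nonzero element of $\DD_+$ (of $\DD_-$) is the one with the smallest (largest) $r$ and, for this $r$, the largest $l$. Expanding in geometric series, first in $\p^{-1}$ and then in the shifts, we see that $\DD_\pm$ are division rings.

Leading coefficients may vanish at real points. To divide by them, we move the time axis to $\R+i\eta$. An element of $\cR_\pm$ is a family of scalar kernels $K_\eta$, defined for small $\eta>0$, together with a series $\sigma(K)\in\DD_\pm$, such that:
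\begin{itemize}
\item $K_\eta$ is piecewise analytic on a square $(-T_\eta,T_\eta)^2$, where $T_\eta\to\infty$ as $\eta\to0$;
\item $K_\eta$ is supported in $\pm(t-s)\ge-C$, with $C$ independent of $\eta$;
\item for each $r$, the coefficients $c_{rl}$ of $\sigma(K)$ are meromorphic in a common neighborhood of $\R$, and the symbol of $K_\eta$ has the coefficients $c_{rl}(t+i\eta)$.
\end{itemize}
Two families are identified if they agree on each bounded set for all small $\eta$. All identities below are understood in this sense. By the support condition, the values of a product on a bounded set depend only on the values of the factors on a bounded set. Hence $\cR_\pm$ are rings, and $\sigma$ is a homomorphism.

\begin{lemma}\label{lem:div}
The rings $\cR_\pm$ are division rings, embedded by $\sigma$ in $\DD_\pm$. If $q\in\cR_\pm$ has the leading term $c\,\p^lz^r$, then
\begin{equation}\label{factor}
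q=c\,\p^lz^r(1+K).
\end{equation}
Both $K$ and $(1+K)^{-1}-1$ are supported in $\pm(t-s)\ge0$ and have no $\delta$-terms on the diagonal.
\end{lemma}

\begin{proof}
We treat $\cR_+$; the other case is symmetric. A piecewise analytic kernel is analytic across every line on which its symbol vanishes. Since it is zero in a half-plane, it is zero up to the first line with nonzero symbol. In particular, $\sigma$ is injective.

The shift $z^r$ is invertible. So is $\p$, whose inverse is $\one_{t>s}$ in $\cR_+$ and $-\one_{t<s}$ in $\cR_-$. A nonzero $c\in\cF$ has finitely many zeros and poles near $[-T,T]$. It therefore has none on $[-T,T]+i\eta$ for small $\eta>0$, and so it is invertible too. This gives \eqref{factor} with $K$ as stated.

It remains to invert $1+K_\eta$ on a compact square. Take the inverse of its Volterra germ, given by Lemma~\ref{lem:germ}(i), and set its kernel to zero for $t-s>\delta$, with $\delta$ small. We get a piecewise analytic $R$ with $R(1+K_\eta)=1-R_1$, where $R_1$ is supported in $t-s\ge\delta$. On the square, $R_1$ is nilpotent. So the finite sum $\sum_{\nu\ge0}R_1^\nu R$ is a piecewise analytic left inverse. A right inverse is constructed in the same way. The inverse is therefore unique, and its symbol is the inverse of the symbol of $1+K_\eta$. Thus it belongs to $\cR_+$.
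\end{proof}

\subsubsection{An index}

Fix a smooth function $\chi$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. For a piecewise smooth matrix kernel whose part near the diagonal has bounded support, put
\[
\Tr K=\lim_{\varepsilon\to0+}\int\tr K(s+\varepsilon,s)\,ds.
\]
For $Q\in GL_n(\cR_\pm)$ put
\[
\ind_\pm Q=\Tr\bigl(Q^{-1}[\chi,Q]\bigr).
\]
The kernel of $[\chi,Q]$ vanishes when $t,s<0$ and when $t,s>1$. Consider a product of forward kernels, or of backward kernels, that contains such a factor. Near the diagonal it has bounded support, and there it depends only on bounded parts of the factors. In particular, $\ind_\pm Q$ is defined for small $\eta$.

If $q\in\DD_+$ has the leading term $c\,\p^lz^r$, put $\ord q=l$. This is a homomorphism from the multiplicative group of $\DD_+$ to $\Z$. We use two facts about a division ring \cite{Dieu}. First, its group $GL_n$ is generated by diagonal matrices and by the elementary matrices $I+qe_ie_k^T$, $i\ne k$. Second, every homomorphism from its multiplicative group to $\Z$ extends to $GL_n$, in such a way that it vanishes on elementary matrices and is additive over the entries of diagonal ones. This defines $\ord$ on $GL_n(\DD_+)$.

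\begin{lemma}\label{lem:ind}
We have $\ind_-Q=0$ on $GL_n(\cR_-)$, and $\ind_+Q=-\ord\sigma(Q)$ on $GL_n(\cR_+)$.
\end{lemma}

\begin{proof}
We first show that $\Tr[K_1,K_2]=0$ for compactly supported piecewise smooth kernels. There are three basic cases.
\begin{itemize}
\item If $K_1$ is multiplication by a smooth matrix $c$, the integrand is $\tr\bigl((c(s+\varepsilon)-c(s))K_2(s+\varepsilon,s)\bigr)=O(\varepsilon)$.
\item If $K_1=\p$, the integrand is a derivative in $s$.
\item If $K_1=z^r$, it is the difference of two translates of one function of $s$.
\end{itemize}
The identity $[K_1K_3,K_2]=[K_1,K_3K_2]+[K_3,K_2K_1]$ extends the claim to all terms $K_1=c\,\p^lz^r$ with $l\ge0$. After removing such terms from both kernels, we may assume that both are bounded functions. Then the two products are continuous, and the claim follows from Fubini's theorem.

Write $\beta(Q)=Q^{-1}[\chi,Q]=Q^{-1}\chi Q-\chi$. Then $\beta(Q\tilde Q)=\tilde Q^{-1}\beta(Q)\tilde Q+\beta(\tilde Q)$. Only bounded parts of the factors enter the traces, so the first step applies after a smooth cutoff. Hence $\ind_\pm$ are homomorphisms. They vanish on elementary matrices, because $\beta(I+qe_ie_k^T)=[\chi,q]e_ie_k^T$. It remains to treat a scalar $q$, written as in \eqref{factor}.

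In $\cR_-$, the kernels of $q$ and $q^{-1}$ are supported in $t-s\le r$ and $t-s\le-r$, respectively. So $\beta(q)$ vanishes for $t>s$, and $\ind_-q=0$.

In $\cR_+$ we take the factors one at a time. We have $\beta(c)=0$, and $\beta(z^r)$ is a multiplication operator. The kernel of $\beta(1+K)$ is $O(t-s)$ near the diagonal. So these three factors have index zero. Finally, $\beta(\p)=-\p^{-1}\chi'$ has the kernel $-\chi'(s)\one_{t>s}$, which gives $\ind_+\p=-1$. Thus $\ind_+q=-l$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

Here $\kappa=0$. Hence Theorem~\ref{thm:time} gives (i)$\Rightarrow$(ii), (iii)$\Rightarrow$(iv), and the formula for $T_{opt}$. The implication (ii)$\Rightarrow$(iii) is trivial, and (ii) implies (v) by that formula. The identity $\Psi=H+HS\Psi$ expresses $\Psi_r$, for $r>\max_j\tau_j$, linearly through the coefficients $\Psi_{r-\tau_j}$. By induction, (v) implies (iv).

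It remains to prove (iv)$\Rightarrow$(i). Assume that $\Psi$ terminates.

\emph{Step 1: two inverses.} For real $\zeta$, replacing $B(x,t)$ and $P(t)$ by $B(x,t+\zeta)$ and $P(t+\zeta)$ changes the kernel of $L$ into $L(t+\zeta,s+\zeta)$. On a bounded set, both objects extend holomorphically to small complex $\zeta$. For the operator this follows from successive approximations along characteristics, and for the kernel from piecewise analyticity. Taking $\zeta=i\eta$, we regard $L$ as a matrix over both $\cR_+$ and $\cR_-$.

By \eqref{sL}, the matrix $\sigma(L)$ has the inverse $V(0)Z(0)\Phi Q_0^{-1}$. This inverse contains finitely many shifts, so its entries lie in both $\DD_+$ and $\DD_-$. A square matrix over a division ring is invertible if it is invertible over a larger one. Hence $L$ has inverses $X_\pm$ over $\cR_\pm$, and they have the same symbol. Therefore
\[
\Delta=X_+-X_-
\]
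is an analytic kernel, and $L\Delta=0$.

\emph{Step 2: the indices vanish.} The elements of $\DD_+$ that have only terms with $r>0$, or with $r=0$ and $l\le0$, form a local ring with residue field $\cF$. Its units have order zero. The matrices $Q_0$, $V(0)$, and $I-SH$ have entries in this ring and are invertible modulo its maximal ideal. By Gaussian elimination they are products of elementary matrices and of diagonal matrices of units. So they have order zero. The diagonal matrix of shifts $Z(0)$ has order zero as well. By \eqref{sL} and Lemma~\ref{lem:ind},
\[
\ind_+L=\ind_-L=0.
\]

\emph{Step 3: the inverses coincide.} The kernel of $[L,\chi]$ has compact support. Hence $\Pi=\Delta[L,\chi]$ has a smooth kernel, which vanishes for $s$ outside a compact interval $J$. We may take $J$ as large as we like. If $Lv=0$, then $[L,\chi]v=L(\chi v)=-L((1-\chi)v)$. Since $\chi v$ vanishes for $t<0$ and $(1-\chi)v$ vanishes for $t>1$, we get
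\[
\Pi v=X_+L(\chi v)+X_-L((1-\chi)v)=\chi v+(1-\chi)v=v.
\]
Applied to the columns of $\Delta$, this gives $\Pi\Delta=\Delta$, and therefore $\Pi^2=\Pi$.

So $\Pi$ is a compact projection on $L^2(J)^n$. Its rank is finite and equals
\[
\int_J\tr\Pi(s,s)\,ds=\Tr(X_+[L,\chi])-\Tr(X_-[L,\chi])=\ind_-L-\ind_+L=0.
\]
Hence $\Pi=0$ on $J\times J$, and $\Delta(t,s)=0$ for $t\in J$. Thus $X_+=X_-$. This kernel is supported in a strip $|t-s|\le C$, where $C$ does not depend on $\eta$.

\emph{Step 4: return to real time.} Fix $T>C+2/a$ and $\varphi\in C_0^\infty(0,1)^n$. For small $\eta$, let $u_\eta$ solve the problem with the coefficients $B(x,t+i\eta)$ and $P(t+i\eta)$ on a fixed, sufficiently long time interval. Put $v=u_\eta(0,\cdot)$, extended by zero to $t<0$. Away from the right end of that interval we have $u_\eta(x,\cdot)=M(x,0)v$ and $Lv=0$ for $t>1/a$, where $M$ and $L$ refer to the shifted coefficients. So $v=X_+Lv=0$ for $C+1/a<t\le T+1/a$, and hence $u_\eta(\cdot,T)=0$.

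Letting $\eta\to0$, we obtain $U(T,0)\varphi=0$. By density, the problem is FTS. Theorem~\ref{thm:main} is proved.

\subsubsection{Proof of Corollary \ref{cor:graph}}

If $G_S$ is acyclic, then $(SH)^n=0$, and Theorem~\ref{thm:main} applies.

Otherwise take a shortest cycle, with vertex set $\mathcal I$. By minimality, the only arrows between vertices of $\mathcal I$ are those of the cycle. Let $j\in\mathcal I$ and $r=l\sum_{i\in\mathcal I}\tau_i$, where $l\ge1$. The coefficient of $z^r$ in $\Phi_{jj}$ is a sum over the closed walks from $j$ with total travel time $r$. By rational independence these walks stay in $\mathcal I$, so there is exactly one. Its contribution is nonzero by Lemma~\ref{lem:germ}(ii). Hence $\Phi$ does not terminate, and the problem is not FTS.

\subsection{Spectral criterion: Proof of Theorem \ref{thm:spec}}

The coefficients are bounded, so $U(t,s)$ is exponentially bounded. For such an evolution family the nonzero spectrum of $e^{t\cG}$, $t>0$, is the image of the spectrum of $\cG$ under $\lambda\mapsto e^{t\lambda}$ \cite[Chapter 3]{CL}. Since $\|e^{t\cG}\|=\sup_s\|U(s+t,s)\|$, statements (ii) and (iii) are equivalent.

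Termination of $\Psi$ does not depend on the initial time. By Theorem~\ref{thm:main}, statement (i) therefore gives $U(s+\Theta,s)=0$ for all $s$, and this implies (ii). It remains to deduce from (ii) that $\Phi$ terminates.

\emph{Step 1: the coefficients.} Let $\cA$ be the ring of bounded holomorphic functions in the strip $|\operatorname{Im}t|<\eta_0$ that are almost periodic on $\R$. It is a translation invariant integral domain. Every nonzero $f\in\cA$ satisfies
\begin{equation}\label{log}
\inf_{s\in\R}\int_0^1\log|f(t+s)|\,dt>-\infty.
\end{equation}
Indeed, each sequence of translates of $f$ has a subsequence that converges uniformly on $\R$ and locally uniformly in the strip. The limit is nonzero. Factoring out the zeros near $[0,1]$ and using Hurwitz's theorem, we see that the integrals converge to a finite value along this subsequence.

Let $\Gamma\cong\Z^d$ be the subgroup of $\R$ generated by $\tau_1,\dots,\tau_n$. By \eqref{Sdec}, we have $\Phi=\sum_r\Phi_r(t)z^r$, where $r\in\Gamma$ and the entries of $\Phi_r$ lie in $\cA$. The number of exponents below $T$ grows polynomially in $T$.

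A boundary source $f$ supported in $(s-\varepsilon,s)$, $\varepsilon<1$, produces a solution with $u_{out}=\Phi f$ and $\|u(\cdot,s)\|\le C\|f\|$. Also, $\|u_{out}\|_{L^2(t,t+2)}\le C\|u(\cdot,t)\|$ for $t\ge s$. For fixed $r$ and small $\varepsilon$, the pulse $\Phi_rz^rf$ does not overlap the other pulses. Letting $\varepsilon\to0$, we obtain from (ii) that
\begin{equation}\label{decay}
\sup_{t\in\R}|\Phi_r(t)|\le C_\gamma e^{-\gamma r}\qquad\text{for all }r\text{ and all }\gamma>0.
\end{equation}

\emph{Step 2: a scalar equation.} Fix $j$, and let $F\subset\Gamma$ be a large cube. We seek a scalar $q$ and a row $p$, both of the form $\sum_{r\in F}f_rz^r$ with coefficients in $\cA$, such that
\[
qe_j^T=p(I-SH).
\]
This is a homogeneous linear system over $\cA$ with $(n+1)|F|$ unknowns and $n(1+o(1))|F|$ equations. So it has a nonzero solution. Multiplication by $\Phi$ gives $q\Phi_{jk}=p_k$ for all $k$. In particular, $q\ne0$. After multiplying by a shift from the left, we may assume that the largest exponent in $q$ is $0$.

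Suppose that $\Phi_{jk}$ has infinitely many nonzero terms. Choose one whose exponent $r_0$ exceeds all exponents in $p_k$. Move the terms of $\Phi_{jk}$ with exponents below $r_0$ to the right-hand side, and multiply by $z^{-r_0}$ from the right. We arrive at
\begin{equation}\label{qY}
qY=R,\qquad q=\sum_{r\le0}q_rz^r,\quad Y=\sum_{r\ge0}Y_rz^r,\quad R=\sum_{r\le-\delta}R_rz^r.
\end{equation}
Here $\delta>0$, the sums $q$ and $R$ are finite, $q_0Y_0\ne0$, and the $Y_r$ satisfy a bound of the form \eqref{decay}.

\emph{Step 3: determinants.} Let $\lambda>0$ and $t\in\R$, and let $F\subset\Gamma$ now be an arbitrary cube. Define the matrix
\[
q^F=\bigl(q_{r-r'}(t+r)\,e^{\lambda(r-r')}\bigr)_{r,r'\in F},
\]
and define $Y^F$ and $R^F$ in the same way. With respect to the order of $\R$, the matrix $q^F$ is upper triangular and $Y^F$ is lower triangular. Hence
\[
\det(q^FY^F)=\prod_{r\in F}(q_0Y_0)(t+r).
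\]
By \eqref{log}, there is a constant $C_0$, independent of $F$ and $\lambda$, such that
\begin{equation}\label{lower}
\int_0^1\log|\det(q^FY^F)|\,dt\ge-C_0|F|.
\end{equation}

Suppose that $r\in F$ satisfies $r-r''\in F$ for every exponent $r''$ of $q$. By \eqref{qY}, the $r$-th rows of $q^FY^F$ and $R^F$ then coincide. The norm of such a row is at most $C_1e^{-\lambda\delta}$, with $C_1$ independent of $\lambda$. There are only $o(|F|)$ other rows as $F$ grows. By \eqref{decay}, their norms are bounded by a constant that depends on $\lambda$ but not on $F$ or $t$.

Now apply Hadamard's inequality in \eqref{lower}, divide by $|F|$, and let $F$ grow with $\lambda$ fixed. We get
\[
-C_0\le\log C_1-\lambda\delta\qquad\text{for all }\lambda>0,
\]
which is impossible. Hence $\Phi$ terminates, and the problem is FTS by Theorem~\ref{thm:time}(i).

For periodic coefficients, superstability means exactly that the monodromy operator has spectral radius zero. Theorem~\ref{thm:spec} is proved.

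\end{document}
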